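\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Lh}{\ensuremath{\lambda^{h}}}
\newcommand{\Lhc}{\ensuremath{\lambda^{hc}}}
\newcommand{\Lhs}{\ensuremath{\lambda^{hs}}}
\newcommand{\Li}{\ensuremath{\lambda^{\iota}}}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\AU}[1]{\llbracket #1\rrbracket}
\newcommand{\bang}{\mathord{!}}
\newcommand{\imp}{\supset}
\newcommand{\lab}[1]{\mathbf{#1}}
\newcommand{\reds}{\twoheadrightarrow}
\DeclareMathOperator{\tlet}{let}
\DeclareMathOperator{\dom}{dom}

\title{Strong Normalization for Audited Computation\\ without Reducibility}
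\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An audited program keeps a record of its own evaluation and can compute with
that record while it runs. Ricciotti and Cheney modelled such programs by
\Lhc, a typed calculus based on justification logic. They proved that it is
strongly normalizing, even when each inspection may be handed an arbitrary
record. Their proof uses Girard's candidates of reducibility and interprets
the modality by quantifying over all candidates. We give a short,
self-contained proof of the same result that uses no reducibility. We erase
the modality and show, by one lexicographic induction, that the strongly
normalizing terms of the remaining calculus are closed under substitution,
hence under application. An inspection only applies its branches to one
another, so the theorem follows by induction on terms.
\end{abstract}

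\section{Introduction}

Some decisions made by a program depend on how it reached its current state.
History-based access control~\cite{AF03}, for instance, grants or refuses a
request according to the code that has run so far. A language with
first-class auditing supports such decisions by recording the evaluation of a
program in a \emph{trail} that the program itself can inspect. This puts
termination in doubt: an inspection takes longer when the trail is longer,
and each step that it takes lengthens the trail for the next inspection.

Justification logic~\cite{Art01} supplies types for such languages. It
replaces the modal formula $\Box A$ by $\AU{s}A$, which names a piece of
evidence $s$ for $A$. Starting from the modal calculus of Pfenning and
Davies~\cite{PD01}, Artemov and Bonelli~\cite{AB07} gave this logic a term
calculus with trails. Bavera and Bonelli~\cite{BB18} added trail inspection
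in their calculus \Lh, and proved strong normalization for a fragment.

Ricciotti and Cheney~\cite{RC17} then introduced the simpler calculus \Lhc{}
and proved that all its well-typed terms are strongly normalizing. They did
so through a stronger result about a calculus \Lhs, in which an inspection may
receive any trail whatever. Their argument adapts Girard's proof for
System~F~\cite{GLT89}. The modality is its delicate point. Since a box can be
eliminated at an arbitrary result type, they define reducibility at $\Box A$
by quantifying over all candidates of reducibility, together with certain
subsets of candidates that are stable under substitution.

We prove both normalization results without this machinery. There are two
steps.
\begin{itemize}
\item We erase the modality along with the trails, reading a box as its
  contents and a box elimination as a $\beta$-redex. Each reduction step
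  becomes exactly one step of \Li, the simply typed $\lambda$-calculus with a
  nondeterministic inspection operator (Section~\ref{sec:simple}).
\item We show that the strongly normalizing terms of \Li{} are closed under
  substitution, by an induction in the style of van Daalen~\cite{vD80} and
  David~\cite{Dav01}. They are therefore closed under application. This
  takes care of inspection, whatever the size of the trail
  (Section~\ref{sec:proof}).
\end{itemize}
We use no lemma of~\cite{RC17} and assume no normalization theorem.
Section~\ref{sec:calculus} recalls the calculi, and Section~\ref{sec:related}
describes the origins of the techniques.

\section{A history-aware calculus}\label{sec:calculus}

\subsection{Overview}

The calculus \Lhc{} adds three constructs to the simply typed
$\lambda$-calculus. A \emph{bang} $\bang_q M$ is a box holding a term $M$ and
a trail $q$ of the steps that led to $M$. The term $\tlet(u:=M,N)$ opens the
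box $M$ and binds its contents to $u$. The \emph{inspection}
$\iota(\vartheta)$ performs structural recursion on the trail of the nearest
enclosing bang, with one branch of $\vartheta$ for each case.

The exact way in which trails are checked and updated will not matter. We
recall the rest of the definition from~\cite{RC17}, and prove normalization
for every possible way of checking and updating them.

\subsection{Syntax}

There are \emph{simple} variables $a$ and \emph{audited} variables $u$. With
$P$ ranging over atomic types, the types and terms are
\begin{align*}
A,B,C &::= P \mid A\imp B \mid \AU{s}A\\
M,N &::= a \mid u \mid \lambda a^A.M \mid M\,N \mid \bang_q M
        \mid \tlet(u^A:=M,N) \mid \iota(\vartheta).
\end{align*}
Here $s$ is a \emph{code}, that is, a term whose bangs carry no trails, and
$u$ is bound in the second argument of $\tlet$. The codes in types and the
trails on bangs will be called \emph{annotations}. When we speak of subterms
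or free variables, we disregard annotations. The calculus \Lhs{} has the same
syntax without annotations: it writes $\Box A$ for $\AU{s}A$ and $\bang M$
for $\bang_q M$.

An inspection sees only the shape of a trail. This is a finite tree whose
nodes carry \emph{labels} $\psi$ of the following arities:
\[
0:\ \lab{r},\ \boldsymbol{\beta},\ \boldsymbol{\beta}_\Box,\ \lab{ti},\
    \lab{trpl}_{[\,]},\ \lab{d}
\qquad
1:\ \lab{lam}
\qquad
2:\ \lab{t},\ \lab{app},\ \lab{let},\ \lab{trpl}_{::}.
\]
The labels stand for reflexivity, transitivity, the three kinds of
contraction, and congruences. The arguments of the congruence $\lab{trpl}$
are read as a list. The label $\lab{d}$ marks a default case. The family
$\vartheta$ of \emph{branches} is a finite map from labels to terms, with
$\lab{d}\in\dom(\vartheta)$. Operations on terms are extended to such
families branch by branch.

\begin{definition}[result of an inspection]\label{def:insp}
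For a trail $q$ of shape $\psi(q_1,\dots,q_n)$, put
\[
q\vartheta \triangleq
\begin{cases}
\vartheta(\psi)\,(q_1\vartheta)\cdots(q_n\vartheta)
   & \text{if } \psi\in\dom(\vartheta),\\
\vartheta(\lab{d}) & \text{otherwise.}
\end{cases}
\]
\end{definition}

\subsection{Substitutions}

Both kinds of variable have a capture-avoiding substitution, defined as usual
except at bangs. Simple substitution stops at a bang, whereas audited
substitution enters it:
\[
(\bang_q R)[N/a] = \bang_q R,
\qquad\qquad
(\bang_q R)[N/u] = \bang_{q'}(R[N/u]).
\]
In \Lhc{} the second operation is written with $\ltimes$, and takes the
history of $N$ as a further argument in order to compute $q'$. We suppress
that argument, as it affects only annotations. Substitution in a type acts
only on the codes in it.

\subsection{Type system}

Let $\cT^B(\psi)$ be $B$, $B\imp B$ or $B\imp B\imp B$ according as $\psi$
has arity $0$, $1$ or $2$. The contexts $\Delta$ and $\Gamma$ declare audited
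and simple variables respectively. We use the rules
\begin{gather*}
\frac{a:A\in\Gamma}{\Delta;\Gamma\vdash a:A}
\qquad
\frac{u::A\in\Delta}{\Delta;\Gamma\vdash u:A}
\qquad
\frac{\Delta;\Gamma,a:A\vdash M:B}{\Delta;\Gamma\vdash\lambda a^A.M:A\imp B}
\\[1ex]
\frac{\Delta;\Gamma\vdash M:A\imp B\quad\Delta;\Gamma\vdash N:A}
     {\Delta;\Gamma\vdash M\,N:B}
\qquad
\frac{\Delta;\cdot\vdash M:A}{\Delta;\Gamma\vdash\bang_q M:\AU{s}A}
\\[1ex]
\frac{\Delta;\Gamma\vdash M:\AU{s}A\quad\Delta,u::A;\Gamma\vdash N:C}
     {\Delta;\Gamma\vdash\tlet(u^A:=M,N):C[s/u]}
\qquad
\frac{\Delta;\cdot\vdash\vartheta(\psi):\cT^B(\psi)
      \ \text{ for all }\psi\in\dom(\vartheta)}
     {\Delta;\Gamma\vdash\iota(\vartheta):B}
\end{gather*}
Without annotations, these are exactly the rules of \Lhs. The judgment
$\Delta;\Gamma\vdash M:A\mid s$ of \Lhc{} also records the code $s$ of $M$,
and its rule for bangs has a second premise that checks the trail. Deleting
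these two features from a derivation leaves a derivation by the rules above.

\subsection{Semantics}

There are three \emph{contractions}:\footnote{In the second rule for \Lhs{}
as printed in the arXiv version of~\cite{RC17}, the two terms in the
contractum are interchanged. We give the intended rule, which is the one used
in the proofs there.}
\[
(\lambda a^A.M)\,N\mapsto M[N/a],
\qquad
\tlet(u^A:=\bang_p M,N)\mapsto N[M/u],
\qquad
\iota(\vartheta)\mapsto q\vartheta .
\]
In \Lhs{} a contraction may occur at any position, and the trail $q$ is
arbitrary. Reduction in \Lhc{} is generated by the rules
\[
\frac{R\mapsto R'}{\bang_q\cF[R]\leadsto\bang_{q'}\cF[R']}
\qquad\qquad
\frac{M\leadsto N}{\bang_q\cF[M]\leadsto\bang_q\cF[N]}
\]
where the hole of the context $\cF$ is not under a bang. In the first rule,
an inspection must use the displayed trail $q$, and $q'$ is $q$ extended with
a record of the contraction.

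\begin{definition}[step]
We write $M\Rightarrow N$ if $N$ is obtained from $M$ by one contraction, at
any position and with any trail, followed by any change of annotations.
\end{definition}

The reduction relations of both calculi are contained in $\Rightarrow$. For
\Lhc{} this is immediate by induction on the two rules.

\section{Strong Normalization}\label{sec:sn}

\subsection{A simplified calculus}\label{sec:simple}

The calculus \Li{} has one kind of variable and no modality:
\[
\tau,\sigma ::= P\mid\tau\imp\sigma
\qquad\qquad
t ::= x\mid\lambda x^\tau.t\mid t\,t\mid\iota(\theta).
\]
From now on the letters $p,r,s,t,v$ denote its terms. Typing is that of the
simply typed $\lambda$-calculus, with one more rule: $\iota(\theta)$ has type
$\tau$ if each branch $\theta(\psi)$ has type $\cT^\tau(\psi)$ in the same
context. Substitution is the ordinary one. Reduction $\to$ is the closure
under all contexts of
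\[
(\lambda x^\tau.p)\,v\to p[v/x],
\qquad\qquad
\iota(\theta)\to q\theta\quad\text{($q$ any finite tree of labels),}
\]
with $q\theta$ as in Definition~\ref{def:insp}. We write $\reds$ for zero or
more steps.

\begin{lemma}[basic properties]\label{lem:basic}\mbox{}
\begin{enumerate}
\item $(q\theta)[r/x]=q(\theta[r/x])$, and if $\theta\reds\theta'$ then
  $q\theta\reds q\theta'$.
\item If $p\reds p'$ and $v\reds v'$, then $p[v/x]\reds p'[v'/x]$.
\item Types are preserved by reduction, and by substituting a term for a
  variable of the same type.
\end{enumerate}
\end{lemma}
\begin{proof}
Induction on $q$ gives (1), and shows that $q\theta$ has the type of
$\iota(\theta)$. So the rule for $\iota$, like $\beta$, is stable under
substitution and preserves types. The rest follows by the usual inductions on
terms.
\end{proof}

We define the \emph{erasure} of types and terms into \Li. It ignores
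annotations, so the one definition serves both \Lhc{} and \Lhs.
\begin{gather*}
|P|=P\qquad |A\imp B|=|A|\imp|B|\qquad |\AU{s}A|=|A|\\
|a|=a\qquad |u|=u\qquad
|\lambda a^A.M|=\lambda a^{|A|}.|M|\qquad |M\,N|=|M|\,|N|\\
|\bang_q M|=|M|\qquad
|\tlet(u^A:=M,N)|=(\lambda u^{|A|}.|N|)\,|M|\qquad
|\iota(\vartheta)|=\iota(|\vartheta|)
\end{gather*}
Simple substitution stops at bangs, so it commutes with erasure only under a
side condition. Call a term \emph{sealed} if no bang in it has a body with a
free simple variable.

\begin{lemma}\label{lem:typing}
If $\Delta;\Gamma\vdash M:A$, then $M$ is sealed and
$|\Delta|,|\Gamma|\vdash|M|:|A|$.
\end{lemma}
\begin{proof}
The body of each bang is typed with no simple variables in its context, so
$M$ is sealed. The second claim is an induction on the derivation. The rule
for bangs becomes a weakening. The rule for $\tlet$ becomes an abstraction
followed by an application, since $|C[s/u]|=|C|$. The rule for inspections
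becomes that of \Li{} after weakening, since
$|\cT^B(\psi)|=\cT^{|B|}(\psi)$. The other rules keep their form.
\end{proof}

\begin{lemma}\label{lem:sim}
If $M$ is sealed and $M\Rightarrow N$, then $N$ is sealed and $|M|\to|N|$.
\end{lemma}
\begin{proof}
By induction on a sealed term $R$, and on $q$, we have
\[
|R[S/a]|=|R|[\,|S|/a],\qquad
|R[S/u]|=|R|[\,|S|/u],\qquad
|q\vartheta|=q|\vartheta|.
\]
In the first equation, if $R$ is a bang then $a$ is not free in it, and both
sides equal $|R|$. Hence the first two contractions erase to $\beta$-steps,
and the third to an $\iota$-step. Erasure neither deletes nor duplicates the
hole of a context, so $|M|\to|N|$.

Now take a bang in $N$. If it lies outside the contractum, its body is
unchanged or has undergone the contraction, which creates no free variables.
Otherwise it is a copy of a bang in the redex, possibly with the body of
another such bang substituted for $u$. In each case its body has no free
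simple variable.
\end{proof}

\subsection{The proof}\label{sec:proof}

Until Corollary~\ref{cor:main}, all terms are well-typed terms of \Li. The
typing context is left implicit and is extended when we pass under a binder.
Bound variables are chosen fresh. Let $\SN$ be the set of terms with no
infinite reduction. It is closed under reducts and subterms.

Write $t\succ s$ if $t\to s$ or $s$ is a proper subterm of $t$. This relation
is well founded on $\SN$. Indeed, passing to a subterm decreases size, so an
infinite chain from $t$ would contain infinitely many reduction steps, and
these could all be performed in place inside $t$.

\begin{lemma}[closure under substitution]\label{lem:subst}
If $t,r\in\SN$, and $x$ and $r$ have the same type $\tau$, then
$t[r/x]\in\SN$.
\end{lemma}
\begin{proof}
We use induction on $\tau$ and, for fixed $\tau$, $x$ and $r$, induction on
$t$ along $\succ$. Write $s^*$ for $s[r/x]$. The inner hypothesis says that
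$s^*\in\SN$ whenever $s$ is a proper subterm or a one-step reduct of $t$.
Write $t=h\,t_1\cdots t_n$, where $n\ge0$ and $h$ is not an application.
Suppose that $t^*$ has an infinite reduction.

\smallskip
\emph{Case $h\neq x$.} The head $h^*$ has the same form as $h$: a variable,
an abstraction or an inspection. Its body or branches, if any, and the
arguments $t_i^*$ are in $\SN$ by the inner hypothesis. The infinite
reduction cannot stay within these finitely many subterms, so it eventually
contracts a redex at the head. The first such step is one of
\begin{align*}
(\lambda y.p')\,t_1'\cdots t_n' &\to p'[t_1'/y]\,t_2'\cdots t_n'
  &&\text{where $h=\lambda y.p$ and $p^*\reds p'$,}\\
\iota(\theta')\,t_1'\cdots t_n' &\to (q\theta')\,t_1'\cdots t_n'
  &&\text{where $h=\iota(\theta)$ and $\theta^*\reds\theta'$,}
\end{align*}
with $t_i^*\reds t_i'$ for all $i$. Perform the corresponding step in $t$
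itself. This gives $t\to s$, where $s$ is $p[t_1/y]\,t_2\cdots t_n$ or
$(q\theta)\,t_1\cdots t_n$ respectively. Then $s^*$ is
$p^*[t_1^*/y]\,t_2^*\cdots t_n^*$ or $(q\theta^*)\,t_1^*\cdots t_n^*$, which
reduces to the right-hand side above by Lemma~\ref{lem:basic}. So
$s^*\notin\SN$, contradicting the inner hypothesis.

\smallskip
\emph{Case $h=x$.} Since $r\in\SN$, we have $n\geq1$. Thus $t=s\,t_n$ with
$s=x\,t_1\cdots t_{n-1}$, and the type $\sigma$ of $t_n$ is a proper
subexpression of $\tau$. Both $s^*$ and $t_n^*$ are in $\SN$ by the inner
hypothesis, so the infinite reduction must begin
\[
s^*\,t_n^*\;\reds\;(\lambda y.p)\,v\;\to\;p[v/y],
\qquad\text{where } s^*\reds\lambda y.p \text{ and } t_n^*\reds v .
\]
Here $p,v\in\SN$, and $y$ and $v$ have type $\sigma$ by
Lemma~\ref{lem:basic}(3). The outer hypothesis gives $p[v/y]\in\SN$, a
contradiction.
\end{proof}

\begin{theorem}\label{thm:sn}
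Every well-typed term of \Li{} is strongly normalizing.
\end{theorem}
\begin{proof}
First, $\SN$ is closed under well-typed application. If $s,t\in\SN$ and $z$
is a fresh variable of the type of $s$, then $z\,t\in\SN$, so
$s\,t=(z\,t)[s/z]\in\SN$ by Lemma~\ref{lem:subst}.

Now use induction on the term. Variables and abstractions are immediate, and
we have just treated applications. For $\iota(\theta)$, the branches are in
$\SN$ by the induction hypothesis. An infinite reduction would therefore
begin $\iota(\theta)\reds\iota(\theta')\to q\theta'$, with the branches of
$\theta'$ in $\SN$. But $q\theta'$ is built from those branches by well-typed
applications, so it is in $\SN$.
\end{proof}

\begin{corollary}[strong normalization for \Lhs{} and \Lhc]\label{cor:main}
\mbox{}
\begin{enumerate}
\item If $\Delta;\Gamma\vdash M:A$ in \Lhs, then $M$ is strongly normalizing.
\item If $\Delta;\Gamma\vdash M:A\mid s$ in \Lhc, then $M$ is strongly
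  normalizing, and so is $\bang_q M$ for every trail $q$.
\end{enumerate}
\end{corollary}
\begin{proof}
In both cases $M$ is sealed and $|M|$ is well typed, by
Lemma~\ref{lem:typing}. By Lemma~\ref{lem:sim}, an infinite
$\Rightarrow$-sequence from $M$ would erase to an infinite reduction of
$|M|$, contradicting Theorem~\ref{thm:sn}. Finally, a reduction of
$\bang_q M$ induces a $\Rightarrow$-sequence of the same length from $M$.
\end{proof}

\subsection{Comparison with the reducibility proof}

Corollary~\ref{cor:main} contains both normalization results of~\cite{RC17},
for open terms and with reduction under all binders. The proof given there
also starts from an erasure that preserves typing and reduction, but that
erasure keeps the boxes. The proof goes on to define neutral terms,
candidates, pre-candidates, substitutive sub-candidates, reducible sets and
adapted interpretations. It shows that reducible sets are candidates, that
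bangs and inspections preserve reducibility, and that typed terms are
reducible under adapted interpretations. The cases for function types are
referred to~\cite{GLT89}.

Lemma~\ref{lem:subst} and Theorem~\ref{thm:sn} replace all of this, function
types included. The result type of a $\tlet$ causes no difficulty, because a
$\tlet$ has become a $\beta$-redex. The growth of trails causes none either,
because no induction measure mentions them. The particular labels and arities
are never used, so the proof also applies when more trail constructors are
added.

It is natural to ask whether inspections could be erased as well. The
following example shows why we keep them.

\begin{example}
Let $u::P$, and let $\vartheta$ have the two branches
$\vartheta(\lab{d})=u$ and $\vartheta(\lab{lam})=I$, where
$I=\lambda a^P.a$. In \Lhs{} the term $\iota(\vartheta)$ reduces to
$I\,(I\cdots(I\,u))$ with any number of copies of $I$, so it has reductions
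of every finite length. A pure simply typed term has a finite reduction tree.
Hence no translation of \Lhs{} into the pure simply typed $\lambda$-calculus
can send each step to one or more steps. For the same reason, the inner
induction of Lemma~\ref{lem:subst} uses $\succ$ instead of a numerical bound
on reduction length.
\end{example}

\section{Related work}\label{sec:related}

The calculi \Lhc{} and \Lhs, the theorem, and the idea of letting an
inspection choose its trail are due to Ricciotti and Cheney~\cite{RC17}, who
checked their proof in Nominal Isabelle. They remark that the
$\top\top$-lifting of Lindley and Stark~\cite{LS05} could replace their
quantification over candidates; this would still be a reducibility argument.
Their later paper~\cite{RC18} studies the efficient evaluation of an untyped
variant. We know of no other published proof of the theorem. Ghilezan and
Padhiar~\cite{GP26} obtain normalization through cut elimination for a
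different justification calculus, which has no trail inspection.

Both of our techniques are established ones. Translating a modal calculus
into the simply typed $\lambda$-calculus is a standard route to strong
normalization. Artemov and Bonelli~\cite{AB07} take it for their calculus
without inspection, and Murase and Maniwa~\cite{MM26} give a recent instance.
The proof of closure under substitution, by induction on a type and then on
reductions and subterms, goes back to van Daalen~\cite{vD80} and
L\'evy~\cite{Lev78}. Our formulation follows David~\cite{Dav01}. Joachimski
and Matthes~\cite{JM03} give a version based on an inductive characterization
of $\SN$, and extend it to G\"odel's System~T by an infinitely branching
rule.

The closest precedent for Theorem~\ref{thm:sn} is the work of Aschieri and
Zorzi~\cite{AZ13}. They translate System~T into a simply typed calculus with
nondeterministic choice and a nondeterministic iterator, and prove that
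calculus strongly normalizing by analysing a perpetual reduction strategy.
Their iterator is essentially our $\iota$ with one nullary and one unary
branch. What we add is the observation that audited computation erases, step
for step, into a calculus of this kind, where the classical substitution
argument needs only one more form of head redex.

\section{Conclusions}

Strong normalization of \Lhc{} and \Lhs{} follows from an erasure and a
single substitution lemma. Boxes and justifications play no part in
termination. What matters about inspection is that its result is a well-typed
applicative combination of its branches, with a shape that does not depend on
what those branches are.

The proof has not been mechanized, and we have not treated the permutation
reductions of Bavera and Bonelli's \Lh. Our induction on types also relies on
the absence of polymorphism. For an impredicative extension of \Lhc, the
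reducibility proof of~\cite{RC17} remains the natural starting point.

\end{document}
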